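\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The B\'aez-Duarte criterion in the Hardy spaces $H^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noor showed that the Riemann hypothesis is equivalent to the density in $H^2$ of an explicit space $\N$. We prove that, for every $0<p<\infty$, the space $\N$ is dense in $H^p$ if and only if $\zeta$ has no zeros with $\re s>1/p$. We also find the exponent of approximation, and reduce Beurling's $L^p$ criterion to integer dilations.
\end{abstract}
\maketitle

\section*{Introduction}

Extending the thesis of Nyman \cite{Nyman}, Beurling \cite{Beurling} proved the following for $1<p\le2$. The $\zeta$-function has no zeros with $\re s>1/p$ exactly when the constant $1$ lies in the closed span in $L^p(0,1)$ of the functions $\{\lambda/x\}-\lambda\{1/x\}$, $0<\lambda\le1$. For $p=2$, B\'aez-Duarte \cite{BD} showed that the values $\lambda=1/k$ suffice, and Noor \cite{Noor} moved that criterion to the unit disk. Let $\N$ be the linear span of
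\[
h_k(z)=\frac1{1-z}\log\left(\frac{1+z+\dots+z^{k-1}}{k}\right),\qquad k\ge2.
\]
Then the Riemann hypothesis (RH) is equivalent to the density of $\N$ in $H^2$. Noor's key observation is that the whole difficulty sits at the point $z=1$. After multiplication by $1-z$, the M\"obius sums
\[
F_N=\sum_{k=2}^N\frac{\mu(k)}{k}h_k
\]
converge in $H^2$ to $1-z$, with no hypothesis on the zeros.

Ghosh, Kremnizer, Noor and Santos \cite{GKNS} then turned to the spaces $H^p$. They proved that $\N$ is dense in $H^p$ for $0<p<1$, and that density for some $1<p\le2$ would rule out zeros with $\re s>1/p$. This program is continued in \cite{CMNS} and \cite{MNQ}. As far as we know, two questions have remained open. Is $\N$ dense in $H^1$? For $1<p<2$, is density in $H^p$ equivalent to the zero-free half-plane, or is it a stronger statement? Our main result answers both.

\begin{thm}\label{main}
For $0<p<\infty$ the following are equivalent:
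\begin{enumerate}
\item $\zeta(s)\neq0$ for $\re s>1/p$,
\item the constant $1$ lies in the closure of $\N$ in $H^p$,
\item $\N$ is dense in $H^p$.
\end{enumerate}
\end{thm}

The new content is that (1) implies (2) and (3) for $1\le p<2$. Zeros on the line $\re s=1/p$, or accumulating at it, are allowed. A recent preprint \cite{QRH} proves that $\zeta(s)\ne0$ for $\re s>7/8$. Combined with Theorem \ref{main}, this gives the density of $\N$ in $H^p$ for all $p\le 8/7$. We use \cite{QRH} only in Corollary \ref{quasi}.

Here is an outline. Section 1 collects known facts. Section 2 replaces Noor's factor $1-z$ by the fractional power $(1-z)^{\tau-1/2}$, and shows that this corresponds to moving from the critical line to the line $\re s=\tau$ (Theorem \ref{transfer}). Section 3 proves that $F_N\to1$ in $H^1$, and in $H^p$ when the zeros stay a positive distance to the left of $\re s=1/p$ (Theorem \ref{series}). A zero on that line destroys the convergence, and Section 4 recovers it by Abel summation (Theorem \ref{abel}). Section 5 proves Theorem \ref{main} and identifies the $\alpha$ for which $(1-z)^\alpha\N$ is dense in $H^2$ (Theorem \ref{weights}). Section 6 determines the exponent of approximation (Theorem \ref{rate}). Section 7 returns to Beurling's theorem (Theorem \ref{Lp}).

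\section{Background}

\subsection{The functions $h_k$}
We write $\norm{f}_p$ for the $H^p$ norm and $\hat f(n)$ for the Maclaurin coefficients of $f$. We have
\begin{equation}\label{hk}
(1-z)h_k(z)=\log(1-z^k)-\log(1-z)-\log k,
\end{equation}
and we put $h_1=0$. The function $h_k$ is holomorphic at $1$ and has only logarithmic singularities on the unit circle. So it belongs to $H^p$ for every $p<\infty$.

Two facts from \cite{Noor} will be used. The first concerns the operators
\[
W_nf(z)=(1+z+\dots+z^{n-1})f(z^n),\qquad n\ge1,
\]
which are bounded on every $H^p$. They satisfy $W_nh_k=h_{nk}-h_n$, so they map $\N$ into itself, and the functions $W_n1$ span the polynomials. The second is the convergence mentioned above:
\begin{equation}\label{noor}
\norm{(1-z)(F_N-1)}_2\longrightarrow0\qquad(N\to\infty).
\end{equation}

\subsection{The $\zeta$-function}
Throughout, $t=\operatorname{Im}s$. The non-trivial zeros $\rho=\beta+i\gamma$ are repeated according to multiplicity, and
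\[
\Theta=\sup_\rho\beta\in[1/2,1].
\]
Statement (1) of Theorem \ref{main} thus reads $\Theta\le1/p$.

The following estimates hold uniformly for $\tau=\re s$ in a compact subset of $(1/2,1)$ (see \cite[Theorems 7.2(A), 9.2 and 9.6(A)]{Titchmarsh}). For $T\ge1$,
\begin{equation}\label{meansq}
\int_{-T}^T|\zeta(\tau+it)|^2\,dt\ll T.
\end{equation}
Also
\begin{equation}\label{logder}
\frac{\zeta'}{\zeta}(s)=\sum_{|\gamma-t|\le1}\frac1{s-\rho}+O(\log(|t|+2)),
\end{equation}
and this sum has $O(\log(|t|+2))$ terms.

\subsection{Sums of the M\"obius function}
Put $M_x(s)=\sum_{k\le x}\mu(k)k^{-s}$. By the Prime Number Theorem with its classical error term \cite[Chapter 6]{MV}, for every $B>0$ and $x\ge1$,
\begin{equation}\label{pnt}
M_x(0)\ll_B\frac{x}{\log^B2x},\qquad M_x(1)\ll_B\frac1{\log^B2x}.
\end{equation}

The next estimate is standard. It goes back to Littlewood, and a version of it due to Balazard and Saias \cite{BS} is used in \cite{BD}.

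\begin{lem}\label{perron}
Suppose $\Theta<1$ and $0<\eta<1$. For $N\ge2$ and $\Theta+\eta\le\re s\le2$,
\[
M_N(s)=\frac1{\zeta(s)}+O_\eta\left(N^{\Theta+\eta-\re s}(1+|t|)^\eta\right).
\]
\end{lem}

\begin{proof}
By Perron's formula \cite[Lemma 3.12]{Titchmarsh},
\[
M_N(s)=\frac1{2\pi i}\int_{2-iN^4}^{2+iN^4}\frac{(N+1/2)^w}{\zeta(s+w)}\frac{dw}{w}+O(N^{-2}).
\]
The argument of \cite[\S14.2]{Titchmarsh}, with $\Theta$ in place of $1/2$, gives
\[
1/\zeta(w)\ll_\eta(1+|\operatorname{Im}w|)^{\eta/10}\qquad(\re w\ge\Theta+\eta/2).
\]
Move the contour to $\re(s+w)=\Theta+\eta/2$. The pole at $w=0$ contributes $1/\zeta(s)$. The three new segments contribute
\[
\ll_\eta\left(N^{\Theta+\eta/2-\re s}\log N+N^{-2}\right)(|t|+N^4)^{\eta/10},
\]
which is within the stated error.
\end{proof}

\section{From Dirichlet series to $H^p$}

To a function $f\in H^1$ we attach the series
\[
Df(s)=\hat f(0)+\sum_{n\ge1}\hat f(n)\left((n+1)^{1-s}-n^{1-s}\right).
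\]
Up to the factor $-1/s$, the functionals $f\mapsto Df(s)$ are those of \cite{GKNS}. Note that
\begin{equation}\label{Dpoly}
D(1+z+\dots+z^{j-1})(s)=j^{1-s}.
\end{equation}
In \cite{GKNS} the size of $Df$ is controlled by that of $f$. The aim of this section is an estimate in the opposite direction. For $\tau\ge1/2$ define
\[
\norm{f}_{[\tau]}=\norm{(1-z)^{\tau-1/2}f}_2,\qquad
I_\tau(G)=\left(\int_{\mathbb R}|G(\tau+it)|^2(1+|t|)^{2\tau-3}\,dt\right)^{1/2}.
\]

\begin{thm}\label{transfer}
Let $f\in H^2$. Uniformly for $\tau$ in a compact subset of $(1/2,1)$,
\begin{equation}\label{weighted}
\norm{f}_{[\tau]}\ll I_\tau(Df).
\end{equation}
If $1\le p<2$ and $1/2\le\tau<1/p$, then
\begin{equation}\label{holder}
\norm{f}_p\ll_p(1/p-\tau)^{1/2-1/p}\norm{f}_{[\tau]}.
\end{equation}
\end{thm}

We first record the easy direction, which for $1<p\le2$ is due to \cite{GKNS}.

\begin{lem}\label{bounded}
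Let $1\le p<\infty$ and $f\in H^p$. Then $Df(s)$ converges for $\re s>1/p$, and for each $\eta>0$,
\[
|Df(s)|\ll_{p,\eta}|s|^2\norm{f}_p\qquad(\re s\ge1/p+\eta).
\]
\end{lem}

\begin{proof}
Let $q\in(1,\infty]$ be the conjugate exponent. H\"older's inequality gives
\begin{equation}\label{partial}
\Big|\sum_{j=0}^n\hat f(j)\Big|\le\norm{f}_p\norm{1+z+\dots+z^n}_q\ll_p(n+1)^{1/p}\norm f_p.
\end{equation}
For $n\ge1$ the numbers $w_n=(n+1)^{1-s}-n^{1-s}$ satisfy $w_n\ll|s|n^{-\re s}$ and $w_n-w_{n+1}\ll|s|^2n^{-\re s-1}$. Now sum by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
For real $\theta$ let
\[
v(\theta)=f(e^{i\theta})\,\frac{e^{i\theta}-1}{i\theta}.
\]
We claim that for $1/2<\re s<1$,
\begin{equation}\label{mellin}
\int_0^\infty v(\pm\theta)\,\theta^{s-1}\,d\theta=\frac{\Gamma(s)e^{\pm i\pi s/2}}{1-s}\,Df(s).
\end{equation}
If $f=1+z+\dots+z^{j-1}$, then $v(\theta)=(e^{ij\theta}-1)/(i\theta)$. In this case \eqref{mellin} follows from \eqref{Dpoly} and the classical formula
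\[
\int_0^\infty(e^{\pm ix}-1)x^{s-2}\,dx=\Gamma(s-1)e^{\pm i\pi(s-1)/2}\qquad(0<\re s<1).
\]
So \eqref{mellin} holds for all polynomials. Applying the Cauchy--Schwarz inequality on each period of $f(e^{i\theta})$, we find for $1/2<\tau<1$ that
\[
\int_0^\infty|v(\pm\theta)|\,\theta^{\tau-1}d\theta\ll_\tau\norm f_2\Big(1+\sum_{n\ge1}n^{\tau-2}\Big)\ll_\tau\norm f_2.
\]
Together with Lemma \ref{bounded}, this shows that both sides of \eqref{mellin} are continuous functionals on $H^2$. The claim follows.

The same splitting into periods shows that $\int|v(\theta)|^2|\theta|^{2\tau-1}d\theta$ is finite. By Stirling's formula, the factor in front of $Df(s)$ in \eqref{mellin} is $O((1+|t|)^{\tau-3/2})$ on the line $\re s=\tau$. Plancherel's theorem for the Mellin transform therefore gives
\[
\int_{\mathbb R}|v(\theta)|^2|\theta|^{2\tau-1}\,d\theta\ll I_\tau(Df)^2.
\]
On $[-\pi,\pi]$ we have $|1-e^{i\theta}|\asymp|\theta|$, and hence $|v(\theta)|\asymp|f(e^{i\theta})|$. This proves \eqref{weighted}.

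Finally put $\delta=1/p-\tau$. H\"older's inequality with exponents $2/p$ and $2/(2-p)$ gives
\[
\int_{-\pi}^\pi|f|^p\,d\theta\le\left(\int_{-\pi}^\pi|f|^2|\theta|^{2\tau-1}d\theta\right)^{p/2}\left(\int_{-\pi}^\pi|\theta|^{-1+2p\delta/(2-p)}\,d\theta\right)^{1-p/2}.
\]
The last integral is $O_p(1/\delta)$, which yields \eqref{holder}.
\end{proof}

It remains to compute $D$ on $\N$. Given a Dirichlet polynomial $A(s)=\sum_{k\le N}a_kk^{-s}$ with $A(1)=0$, put
\[
f_A=\sum_{k=2}^N\frac{a_k}{k}h_k.
\]
Every element of $\operatorname{span}\{h_2,\dots,h_N\}$ has this form, since $a_1$ can be chosen to make $A(1)=0$. Define $e(j)$ and $\E(x)$ by
\[
\zeta(s)A(s)-1=\sum_{j\ge1}e(j)j^{-s},\qquad\E(x)=\sum_{j\le x}e(j).
\]

\begin{lem}\label{dictionary}
The function $\E$ is bounded, and for $|z|<1$,
\begin{equation}\label{lambert}
(1-z)(f_A(z)-1)=\sum_{j\ge1}\frac{e(j)}{j}(1-z^j).
\end{equation}
The $n$th Maclaurin coefficient of $f_A-1$ is $u(n)=\sum_{j>n}e(j)/j$, and
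\[
D(f_A-1)(s)=\zeta(s)A(s)-1\qquad(\re s>0).
\]
\end{lem}

\begin{proof}
The sequence $b(j)=\sum_{k\mid j}a_k$ is periodic with mean $A(1)=0$. So its partial sums are bounded, as is $\E$, and $\sum b(j)j^{-s}=\zeta(s)A(s)$ for $\re s>0$. In particular $\sum b(j)/j=A'(1)$. By \eqref{hk},
\[
(1-z)f_A(z)=A'(1)+\sum_{k\le N}\frac{a_k}k\log(1-z^k)=\sum_{j\ge1}\frac{b(j)}j(1-z^j).
\]
Subtracting $1-z$ gives \eqref{lambert}, and dividing by $1-z$ gives the formula for $u(n)$. Since $u(n)=O_A(1/n)$, summation by parts yields
\[
D(f_A-1)(s)=\sum_{j\ge1}j^{1-s}(u(j-1)-u(j))=\sum_{j\ge1}e(j)j^{-s}.\qedhere
\]
\end{proof}

\section{The M\"obius series in $H^p$}

We now see how much of \eqref{noor} survives when the factor $1-z$ is removed. Part (3) below follows B\'aez-Duarte's proof \cite{BD1} that the natural approximation diverges in $L^2$.

\begin{thm}\label{series}
\leavevmode
\begin{enumerate}
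\item $\norm{F_N-1}_1\to0$ and $\norm{F_N-1}_{[1]}\to0$ as $N\to\infty$.
\item If $1<p<2$ and $\Theta<1/p$, then $\norm{F_N-1}_p\le N^{\Theta-1/p+o(1)}$.
\item If $1<p\le2$ and $\zeta$ has a zero with $\beta\ge1/p$, then $F_N$ does not tend to $1$ in $H^p$.
\end{enumerate}
\end{thm}

Here $F_N=f_A$ with $A(s)=M_N(s)-M_N(1)$. In this section $e$, $\E$ and $u$ refer to this choice of $A$. Thus
\begin{equation}\label{ej}
e(j)=-M_N(1)\quad(1\le j\le N),\qquad e(j)\ll d(j)\quad(j\ge1),
\end{equation}
where $d$ is the divisor function. In view of \eqref{noor}, part (1) requires only a bound near $z=1$ that is uniform in $N$.

\begin{lem}\label{arc}
Let $0<\delta<1/10$ and $\ell=\log(1/\delta)$. Uniformly in $N$ and $\delta$,
\[
\int_{-\delta}^\delta\left|(1-e^{i\theta})(F_N(e^{i\theta})-1)\right|^2d\theta\ll\delta\,\ell^{-4}.
\]
\end{lem}

\begin{proof}
We first show that, uniformly in $N$,
\begin{equation}\label{Ebound}
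\E(x)\ll\frac{x}{\log^92x}\qquad(x\ge1).
\end{equation}
For $x\le N$ this follows from \eqref{ej} and \eqref{pnt}. For $x>N$,
\[
\E(x)=\sum_{k\le N}\mu(k)\lfloor x/k\rfloor-1-M_N(1)\lfloor x\rfloor=-\sum_{k\le N}\mu(k)\{x/k\}+O(1).
\]
Let $y=x/\log^92x$. The terms with $k\le y$ contribute at most $y$. On $[y,\infty)$ the function $k\mapsto\{x/k\}$ has total variation at most $2\log^92x$. By \eqref{pnt}, $M_w(0)\ll x/\log^{18}2x$ for all $w\le x$. So partial summation bounds the remaining terms by $O(y)$, and \eqref{Ebound} follows.

Now let $X=\ell^7/\delta$ and $\phi(x)=(1-e^{ix\theta})/x$. By \eqref{lambert}, the function to be estimated equals
\[
\sum_{j\le X}e(j)\phi(j)+\sum_{j>X}\frac{e(j)}j-\sum_{j>X}\frac{e(j)}je^{ij\theta},
\]
where the last series converges in $L^2$. For $|\theta|\le\delta$ we have $|\phi(x)|\le\delta$ and $|\phi'(x)|\le2\delta/x$. By \eqref{Ebound} and partial summation, the first sum is $O(\delta X\ell^{-9})=O(\ell^{-2})$ and the second is $O(\ell^{-8})$. By Parseval's identity, the third sum has squared $L^2$ norm
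\[
\ll\sum_{j>X}\frac{d(j)^2}{j^2}\ll\frac{\log^3X}{X}\ll\delta\,\ell^{-4}
\]
over the whole circle. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
(1) Apply Lemma \ref{arc} on the set $2^{-m-1}<|\theta|\le2^{-m}$, where $m\ge4$. The integral of $|\theta||F_N-1|^2$ over this set is $O(m^{-4})$. By the Cauchy--Schwarz inequality, that of $|F_N-1|$ is $O(m^{-2})$. Both bounds are summable in $m$ and independent of $N$. So a short arc about $1$ contributes arbitrarily little to either norm, uniformly in $N$. Outside a fixed such arc, $F_N\to1$ in $L^2$ by \eqref{noor}.

(2) Take $\eta>0$ so small that $\tau=1/p-\eta\ge\Theta+\eta$. By Lemmas \ref{dictionary} and \ref{perron}, on the line $\re s=\tau$ we have
\[
D(F_N-1)(s)=\zeta(s)\Big(M_N(s)-\frac1{\zeta(s)}-M_N(1)\Big)\ll_\eta N^{\Theta+\eta-\tau}|\zeta(s)|(1+|t|)^\eta.
\]
Since $2\tau+2\eta-3=2/p-3<-1$, the bound \eqref{meansq} gives
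\[
I_\tau(D(F_N-1))\ll_{p,\eta}N^{\Theta-1/p+2\eta}.
\]
Now apply Theorem \ref{transfer} and let $\eta\to0$.

(3) Let $r=\lfloor N/2\rfloor$. By \eqref{ej},
\[
\sum_{n=0}^{r-1}\big(u(n+r)-u(n)\big)=M_N(1)\sum_{n=0}^{r-1}\ \sum_{n<j\le n+r}\frac1j,
\]
and each inner sum is at least $1/2$. So \eqref{partial} gives
\[
M_N(1)\ll N^{1/p-1}\norm{F_N-1}_p.
\]
If $F_N\to1$ in $H^p$, then $M_x(1)=o(x^{1/p-1})$. The formula
\[
\frac1{\zeta(s)}=(s-1)\int_1^\infty M_x(1)x^{-s}\,dx
\]
then continues $1/\zeta$ holomorphically to $\re s>1/p$. It also shows that $1/\zeta(1/p+\eta+it)=o(1/\eta)$ as $\eta\to0^+$, for each fixed $t$. Hence there is no zero with $\beta\ge1/p$.
\end{proof}

\section{Zeros on the line $\re s=1/p$}

Theorem \ref{series} does not cover the case $\Theta=1/p$, and part (3) shows that other approximants may be needed there. Following B\'aez-Duarte \cite{BD}, we insert the factor $k^{-\eps}$ and put
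\[
F_{N,\eps}=\sum_{k=2}^N\frac{\mu(k)}{k^{1+\eps}}h_k.
\]

\begin{thm}\label{abel}
Let $1<p<2$ and suppose $\Theta\le1/p$. For all sufficiently small $\eps>0$,
\[
\limsup_{N\to\infty}\norm{F_{N,\eps}-1}_p\ll_p\eps^{1-1/p},\qquad
\limsup_{N\to\infty}\norm{F_{N,\eps}-1}_{[1/p]}\ll_p\eps^{1/2}.
\]
\end{thm}

To apply \eqref{holder} we must work to the left of $\re s=1/p$, and so possibly to the left of some zeros. Throughout this section we assume the hypotheses of Theorem \ref{abel} and take
\[
\tau=1/p-\eps/2.
\]
We let $\eps$ be so small that $[\tau,\tau+\eps]$ lies in a fixed compact subinterval of $(1/2,1)$. The loss in \eqref{holder} is then $\eps^{1/2-1/p}$, and the next lemma more than compensates for it. The comparison of the zeros one at a time is Burnol's \cite{Burnol}. The corresponding bound on the critical line, under RH, is due to Balazard and de Roton \cite{BR}.

\begin{lem}\label{ratio}
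If $R(s)=\zeta(s)/\zeta(s+\eps)$, then $I_\tau(R-1)\ll_p\eps^{1/2}$ for all sufficiently small $\eps$.
\end{lem}

\begin{proof}
Let $s=\tau+it$, where $t$ is not the ordinate of a zero, and put $T=|t|+2$. Integrating \eqref{logder} from $s$ to $s+\eps$ gives
\[
R(s)=Q(s)\exp\big(O(\eps\log T)\big),\qquad Q(s)=\prod_{|\gamma-t|\le1}\frac{s-\rho}{s+\eps-\rho}.
\]
The points $s$ and $s+\eps$ are symmetric about the line $\re s=1/p$, and no zero lies to the right of that line. So every factor of $Q(s)$ has modulus at most $1$. Moreover $|s+\eps-\rho|\ge\max(\eps/2,|t-\gamma|)$. Hence
\[
|Q(s)-1|\le\sum_{|\gamma-t|\le1}\frac{\eps}{|s+\eps-\rho|}\le3\sum_{|\gamma-t|\le1}\frac{\eps}{\eps+|t-\gamma|}.
\]
Therefore, for some constant $C=C(p)$,
\[
|R(s)-1|\ll\eps\,T^{C\eps}\log T+\sum_{|\gamma-t|\le1}\frac{\eps}{\eps+|t-\gamma|}.
\]
Each function $t\mapsto\eps/(\eps+|t-\gamma|)$ has norm $\sqrt{2\eps}$ in $L^2(\mathbb R)$. As $t$ runs through $[n,n+1]$, only $O(\log(|n|+2))$ zeros occur in the sum. By Minkowski's inequality,
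\[
\int_n^{n+1}|R(\tau+it)-1|^2\,dt\ll\eps\,(|n|+2)^{2C\eps}\log^2(|n|+2).
\]
Multiply by $(|n|+2)^{2\tau-3}$ and sum over $n\in\mathbb Z$. Because $2\tau-3<2/p-3<-1$, the result is $O_p(\eps)$ once $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abel}]
We have $F_{N,\eps}=f_A$ with $A(s)=M_N(s+\eps)-M_N(1+\eps)$. On the line $\re s=\tau$ we have $\re(s+\eps)\ge\Theta+\eps/2$. So Lemma \ref{dictionary}, and Lemma \ref{perron} with $\eta=\eps/4$, give
\[
D(F_{N,\eps}-1)(s)=R(s)-1-\frac{\zeta(s)}{\zeta(1+\eps)}+O_\eps\left(N^{-\eps/4}|\zeta(s)|(1+|t|)^{\eps/4}\right).
\]
By \eqref{meansq}, the $I_\tau$ norm of the error term tends to $0$ as $N\to\infty$, and $I_\tau(\zeta)\ll_p1$. Also $1/\zeta(1+\eps)\le\eps$. Lemma \ref{ratio} now gives
\begin{equation}\label{key}
\limsup_{N\to\infty}I_\tau\big(D(F_{N,\eps}-1)\big)\ll_p\eps^{1/2}.
\end{equation}
The first assertion follows from \eqref{weighted} and \eqref{holder}, since $\eps^{1/2-1/p}\eps^{1/2}=\eps^{1-1/p}$. The second follows from \eqref{weighted} and the inequality $\norm f_{[1/p]}\le2\norm f_{[\tau]}$.
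\end{proof}

\section{The density of $\N$ and the functions orthogonal to it}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. For $p\le1$ use Theorem \ref{series}(1), and for $1<p<2$ let $\eps\to0$ in Theorem \ref{abel}. The case $p=2$ is the theorem of B\'aez-Duarte in Noor's form \cite{Noor}. For $p>2$ statement (1) is false, since $\Theta\ge1/2$.

$(2)\Rightarrow(1)$. For $p\le1$ statement (1) is true. Let $p>1$ and suppose $\beta>1/p$ for some zero $\rho$. Lemma \ref{dictionary} gives $D(f-1)(\rho)=-1$ for every $f\in\N$. By Lemma \ref{bounded}, $\norm{f-1}_p$ is then bounded away from $0$.

$(2)\Leftrightarrow(3)$. The closure of $\N$ is invariant under every $W_n$. So if it contains $1$, it contains all polynomials and equals $H^p$. The converse is trivial.
\end{proof}

The next result joins the two density theorems of \cite{Noor}, which are its cases $\alpha=0$ and $\alpha=1$.

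\begin{thm}\label{weights}
For $\alpha\ge0$, the space $(1-z)^\alpha\N$ is dense in $H^2$ if and only if $\Theta\le1/2+\alpha$.
\end{thm}

\begin{proof}
Put $\sigma=1/2+\alpha$. Suppose first that $\Theta\le\sigma\le1$. Then $1$ is a limit of elements of $\N$ in the norm $\norm{\cdot}_{[\sigma]}$. This follows from Theorem \ref{main} if $\sigma=1/2$, from Theorem \ref{abel} if $1/2<\sigma<1$, and from Theorem \ref{series}(1) if $\sigma=1$. On the unit circle,
\[
|1-z|^\alpha|W_nf(z)|\le n^{1-\alpha}|1-z^n|^\alpha|f(z^n)|,
\]
so $W_n$ is bounded for that norm. Hence the closure of $(1-z)^\alpha\N$ contains $(1-z)^\alpha$ times every polynomial. As $(1-z)^\alpha$ is outer, this closure is $H^2$. For $\alpha>1/2$, multiply the dense space $(1-z)^{1/2}\N$ by the bounded outer function $(1-z)^{\alpha-1/2}$.

Conversely, suppose $(1-z)^\alpha\N$ is dense. We may assume $\sigma<1$. By \eqref{holder}, the constant $1$ lies in the closure of $\N$ in $H^p$ whenever $1\le p<1/\sigma$. Theorem \ref{main} then gives $\Theta\le\sigma$.
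\end{proof}

Let $\N^\perp$ be the orthogonal complement of $\N$ in $H^2$. Its size is studied in \cite{Noor} and \cite{CMNS}.

\begin{cor}\label{perp}
We have $\N^\perp\cap\mathrm{BMOA}=\{0\}$. For $2\le q<\infty$, we have $\N^\perp\cap H^q=\{0\}$ if and only if $\Theta\le1-1/q$.
\end{cor}

\begin{proof}
Under the $H^2$ pairing, $\mathrm{BMOA}$ is the dual of $H^1$ and $H^q$ is the dual of $H^{q/(q-1)}$ (see \cite{Garnett}). Apply Theorem \ref{main} and the Hahn--Banach theorem.
\end{proof}

\begin{cor}\label{quasi}
The bound $\Theta\le7/8$ of \cite{QRH} implies that $\N$ is dense in $H^p$ for $0<p\le8/7$, that $(1-z)^{3/8}\N$ is dense in $H^2$, and that $\N^\perp\cap H^8=\{0\}$.
\end{cor}

\section{The rate of approximation}

Let $\Delta_p(N)$ be the distance in $H^p$ from $1$ to $\operatorname{span}\{h_2,\dots,h_N\}$.

\begin{thm}\label{rate}
For $1\le p<\infty$,
\[
\lim_{N\to\infty}\frac{\log\Delta_p(N)}{\log N}=\min\left(0,\ \Theta-\frac1p\right).
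\]
In particular, RH is equivalent to $\Delta_1(N)=N^{-1/2+o(1)}$.
\end{thm}

\begin{proof}
We always have $\Delta_p(N)\le1$, which is the required upper bound when $\Theta\ge1/p$. When $\Theta<1/p$, the upper bound is Theorem \ref{series}(2). For $p=1$ we apply that theorem with exponents decreasing to $1$.

If $\Theta>1/p$, then $\Delta_p(N)$ is bounded away from $0$ by Theorem \ref{main}. It remains to prove the lower bound when $\Theta\le1/p$.

Let $f_A\in\operatorname{span}\{h_2,\dots,h_N\}$ satisfy $\Delta=\norm{f_A-1}_p\le1$. In the notation of Lemma \ref{dictionary} we have $|u(n)|\le1$, so
\[
|e(j)|=j\,|u(j-1)-u(j)|\le2j.
\]
M\"obius inversion then gives $|a_k|\le3k^2$. Fix $B\ge1$ and $\sigma>1/p$, and consider the entire function $E=\zeta A-1$. By the functional equation and by Lemma \ref{bounded} respectively,
\[
E(s)\ll_BN^{B+3}|s|^{B+1}\quad(\re s=-B),\qquad E(s)\ll_{p,\sigma}\Delta|s|^2\quad(\re s=\sigma).
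\]
Fix a zero $\rho$ and put $\vartheta=(\beta+B)/(\sigma+B)$. The function $E(s)e^{s^2}$ is bounded in the strip $-B\le\re s\le\sigma$. So the three lines theorem gives
\[
1=|E(\rho)|\ll\Delta^{\vartheta}N^{(B+3)(1-\vartheta)},
\]
with a constant independent of $N$ and $A$. Therefore
\[
\liminf_{N\to\infty}\frac{\log\Delta_p(N)}{\log N}\ge-(\sigma-\beta)\frac{B+3}{B+\beta}.
\]
Let $B\to\infty$, $\sigma\to1/p$ and $\beta\to\Theta$.
\end{proof}

Thus for $1\le p<1/\Theta$ the sums $F_N$ are best possible up to a factor $N^{o(1)}$.

\section{Integer dilations in $L^p(0,1)$}

The estimate \eqref{key} also applies in Beurling's original setting. Let
\[
\varphi_k(x)=\left\{\frac1{kx}\right\}-\frac1k\left\{\frac1x\right\},\qquad k\ge2.
\]

\begin{thm}\label{Lp}
For $1<p\le2$, the constant $1$ lies in the closed span of $\{\varphi_k:k\ge2\}$ in $L^p(0,1)$ if and only if $\zeta(s)\ne0$ for $\re s>1/p$.
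\end{thm}

\begin{proof}
The necessity of the zero-free half-plane is contained in \cite{Beurling}, and the case $p=2$ is \cite{BD}. So let $1<p<2$ and $\Theta\le1/p$. Take $A$ and $\tau=1/p-\eps/2$ as in the proof of Theorem \ref{abel}. Since $A(1)=0$, for $0<x<1$ we have
\[
1+\sum_{k=2}^Na_k\varphi_k(x)=1-\sum_{k=1}^Na_k\left\lfloor\frac1{kx}\right\rfloor=-\E(1/x).
\]
Partial summation gives
\[
\frac{\zeta(s)A(s)-1}{s}=\int_1^\infty\E(y)y^{-s-1}\,dy\qquad(\re s>0).
\]
Since $2\tau-3\ge-2$, Plancherel's theorem yields
\[
\int_1^\infty|\E(y)|^2y^{-2\tau-1}\,dy\ll I_\tau(\zeta A-1)^2.
\]
By H\"older's inequality,
\[
\int_1^\infty|\E(y)|^p\frac{dy}{y^2}\le\left(\int_1^\infty|\E(y)|^2y^{-2\tau-1}dy\right)^{p/2}\left(\int_1^\infty y^{-1-p\eps/(2-p)}dy\right)^{1-p/2}.
\]
So the norm of $\E(1/x)$ in $L^p(0,1)$ is $O_p\big(\eps^{1/2-1/p}I_\tau(\zeta A-1)\big)$. By \eqref{key} this is $O_p(\eps^{1-1/p})$ for large $N$. Now let $\eps\to0$.
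\end{proof}

\end{document}
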